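\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\numberwithin{equation}{section}

\title[Varieties with $\chi=1$]{Birational structure of varieties of maximal Albanese dimension with $\chi=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
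Let $X$ be a variety of maximal Albanese dimension with $\chi(\omega_X)=1$ and $q(X)>\dim X$. We show that, up to a generically finite map preserving $\chi$ and $q$, the variety $X$ is obtained by one of four explicit constructions from theta divisors and a variety $F$ with $\chi(\omega_F)=1$ and $q(F)=\dim F$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we describe the varieties of maximal Albanese dimension with $\chi(\omega_X)=1$, for every value of the irregularity $q$ larger than the dimension $n$.

Extending a theorem of Beauville on surfaces \cite{Be}, Hacon and Pardini \cite{HP} proved:

{\it Such a variety has $q\le 2n$, with equality only if it is birational to a product of curves of genus $2$.}

They asked what happens for $n<q<2n$. Jiang, Lahoz and Tirabassi \cite{JLT} classified the case $q=2n-1$. They also showed that $X$ is birational to a product of theta divisors if its Albanese image is of general type and smooth in codimension $1$, and they recorded Pareschi's question of whether the last assumption is needed. Chen, Jiang and Tian \cite{CJT} showed that the Albanese image, modulo its stabilizer, is a component of an \'etale cover of a fiber product of ample divisors.

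Our aim is to describe $X$ itself. Let $\Theta=\Theta_1\times\dots\times\Theta_s$ be a product of theta divisors and let $\tilde\Theta\to\Theta$ be a connected \'etale double cover. For a variety $M$ with an involution, set
$$M*\Theta:=(M\times\tilde\Theta)/\Z_2,$$
the action being diagonal. Let $F$ be a variety of maximal Albanese dimension, possibly a point, with $\chi(\omega_F)=1$ and $q(F)=\dim F$. The following are the {\em standard varieties} over $\Theta$:
\begin{itemize}
\item[(I)] $F\times\Theta$;
\item[(II)] $F*\Theta$, for an involution of $F$ acting trivially on $H^0(\Omega^1_F)$;
\item[(III)] $F\times(\Theta_0*\Theta)$, where $\Theta_0\subset A_0$ is a theta divisor, $E\subset A_0$ is an elliptic curve with $\Theta_0\cdot E=2$, and the involution is that of the double cover $\Theta_0\to A_0/E$;
\item[(IV)] $F\times((C\times C)*\Theta)$, where $C$ is a curve of genus $2$ and the involution exchanges the factors.
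\end{itemize}
\medskip

\noindent{\bf Theorem.}
{\em Let $X$ be a smooth projective variety of maximal Albanese dimension with $\chi(\omega_X)=1$ and $s:=q(X)-\dim X>0$. Then the Albanese image of $X$ is $\Theta\times K$, where $\Theta$ is a product of $s$ theta divisors and $K$ is an abelian variety. The Albanese map factors through a dominant generically finite map $\varphi\colon X\dashrightarrow X_0$ to a standard variety over $\Theta$, and $\varphi$ is birational if $K$ is zero or simple.

Conversely, a generically finite cover of a standard variety has $\chi=1$ if and only if its general fiber over $\Theta$ has $\chi=1$.}
\medskip

In particular
$$2n-q=\dim K+\sum_{i=1}^s(\dim\Theta_i-1).$$
For $q=2n$ and $q=2n-1$ this gives back the classifications of \cite{HP} and \cite{JLT}. The case $K=0$ answers Pareschi's question. In general at least $2q-3n$ of the $\Theta_i$ are curves of genus $2$.

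If $K$ has two simple factors, we show that $\deg\varphi\le2$ and that $X\to\Theta$ is birationally isotrivial. The examples in Section \ref{Sex} show that these restrictions on $K$ are sharp: with two factors $\varphi$ need not be birational, and with three factors $X\to\Theta$ need not be isotrivial. We do not classify the varieties $F$, among which are the surfaces of maximal Albanese dimension with $p_g=q=2$. Also, for nonsimple $K$ we characterize the maps $\varphi$ by the above condition on the fibers, but we do not list them.

As in \cite{HP}, \cite{JLT} and \cite{CJT}, we use a component of a cohomological support locus to fiber the Albanese image in ample divisors. The difficulty is to show that these divisors, which may be very singular, do not vary in moduli. This is done in Lemma \ref{curve} and Proposition \ref{rigid}; for a related use of generic twists, in the study of monodromy groups, see \cite{JKLM}. The variety $X_0$ is built from the main summand of the Chen--Jiang decomposition \cite{CJ}, and $\varphi$ is a variant of the eventual paracanonical map of \cite{BPS} and \cite{Ji}.
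\medskip

\noindent{\bf Notation and conventions.}
Varieties are complex and projective. The invariants $\chi$, $q$ and $\Alb$ of a singular variety are those of a desingularization. We write $\hat A=\Pic^0(A)$ for an abelian variety $A$, and we count its simple factors up to isogeny and with multiplicity. Pull backs of forms and line bundles from $A$ are denoted by the same letter. A {\em theta divisor} is an irreducible principal polarization on an abelian variety $A$ of dimension $\ge2$. It has rational singularities \cite{EL}, hence it has $\chi=1$ and Albanese variety $A$.

\section{Preliminaries}

We need the theorems of Koll\'ar and of Green and Lazarsfeld with coefficients in a variation of Hodge structure. We state them, and then draw some consequences about the vanishing of Euler characteristics.

A {\em variation} $H$ on a variety $Y$ is a polarizable complex variation of Hodge structure of geometric origin on a smooth dense open set $Y^\circ$, which we shrink when convenient. We shift the Hodge filtration so that $\Fil^1=0$, and we put $H^\tp:=\Fil^0$, which may be zero. For a local system with finite monodromy, such as a torsion line bundle, we take $H^\tp=H$. For $H=R^if_*\C$ we take as $H^\tp$ the bundle of holomorphic $i$-forms on the fibers.

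We use the following standard facts (cf. \cite{De}). Every variation is a direct sum of variations with irreducible local system. Morphisms of variations are bounded for the Hodge norms. A local subsystem contained in $H^\tp$ is unitary, and if the local system $H$ is unitary then $H^\tp$ is flat.

A {\em leaf} of a morphism $g\colon Y\to Y'$ is a component of a general fiber of $g|_{Y^\circ}$. The monodromy group of $H$ on a leaf is normal in the full monodromy group. Hence, if $H$ is irreducible and its restriction to a leaf has a trivial (resp. unitary) constituent, then the whole restriction is trivial (resp. unitary).

\begin{thm}[Saito \cite{Sa}; see \cite{PPS} for complex coefficients]\label{saito}
To a variation $H$ on $Y$ is attached a torsion free sheaf $\cS(H)$ extending $\omega_{Y^\circ}\ot H^\tp$. The functor $\cS$ is additive and commutes with twists by torsion line bundles, and $\cS(\C)=\omega_Y$ if $Y$ is smooth. If $g\colon Y\to Y'$ is surjective of relative dimension $d$, then
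$$Rg_*\cS(H)\cong\bigoplus_i\cS(H_i)[-i],$$
where $H_i$ has fibers $IH^{d+i}(Y_y,H)$ and top piece $\Fil^d=H^i(Y_y,\cS(H|_{Y_y}))$. In particular, $R^ig_*\cS(H)=0$ for $i>d$, and $R^dg_*\cS(H)\ne0$ if and only if $H^\tp$ has a nonzero flat section on a leaf.
\end{thm}

We write $\chi(H):=\chi(\cS(H))$. For a sheaf $\F$ on an abelian variety $A$ we set $V^i(\F):=\{P\in\hat A\mid h^i(\F\ot P)>0\}$.

\begin{thm}[Generic vanishing]\label{GV}
Let $a\colon Y\to A$ be generically finite onto its image, let $H$ be a variation on $Y$ and let $\F=a_*\cS(H)$.
\begin{itemize}
\item[a)] The components of $V^i(\F)$ are torsion translates of abelian subvarieties of codimension $\ge i$, and $V^i(\F)\supseteq V^{i+1}(\F)$. In particular $\chi(H)\ge0$.
\item[b)] If $\F\ne0$, then $V^0(\F)\ne\emptyset$. A component of $V^0(\F)$ of codimension $i$ lies in $V^i(\F)$.
\item[c)] Assume that $\chi(H)=1$ and that $V^i(\F)$ has codimension $>i$ for all $i>0$. Then a component of $V^1(\F)$ of codimension $d+1$ lies in $V^d(\F)$. If $V^1(\F)=\emptyset$, then $a(Y)$ is a translate of an abelian subvariety.
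\item[d)] Let $Z$ be a smooth variety, $P\in\Pic^0(Z)$ and $\zeta\in H^0(\Omega^1_Z)$. For small $\tau\neq0$, the number $h^0(\Omega^i_Z\ot P\ot\exp(\tau\bar\zeta))$ is the dimension of the $i$-th cohomology of the complex $(H^0(\Omega_Z^\bullet\ot P),\zeta\wedge)$.
\end{itemize}
\end{thm}
\begin{proof}
For a) see \cite{PS} and \cite{Sch}. (All the sheaves we use are summands of higher direct images of canonical sheaves, for which see also \cite[Thm. 2.2]{HP}.) Statement b) is a formal consequence, see \cite[\S1]{Pa}.

Statement c) goes back to \cite[\S3]{HP}; see also \cite[\S5]{Pa} and \cite[Lemma 3.1]{CJT}. The Fourier--Mukai transform of the dual of $\F$ is torsion free of rank $1$, so it is $L\ot\mathcal I$ with $L$ a line bundle and $\mathcal I$ an ideal with cosupport $-V^1(\F)$. At the generic point of a component of codimension $d+1$, the ideal $\mathcal I$ has projective dimension $d$. If $\mathcal I$ is trivial, one uses that the transform of a line bundle is supported on a translate of an abelian subvariety.

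Statement d) is the theorem on the derivative complex \cite[\S3]{GL}, combined with Hodge symmetry.
\end{proof}

\begin{lem}\label{push}
Keep the notation of Theorem \ref{GV}.
\begin{itemize}
\item[a)] Let $g\colon Y\to Y'$ be surjective with general fiber $Y_y$, and let $P\in\hat A$ be a general torsion point. Then $R^ig_*\cS(H\ot P)=0$ for $i>0$, and $g_*\cS(H\ot P)$ has rank $\chi(H|_{Y_y})$. Hence $\chi(H|_{Y_y})=0$ implies $\chi(H)=0$.
\item[b)] Let $P+\hat B\subseteq V^i(\F)$, with $P$ torsion, and let $g\colon Y\to B$ be the induced map. Then $\chi(R^ig_*\cS(H\ot P))>0$. If $\hat B$ has codimension $i$, then the leaves of $g$ have dimension $i$ and $(H\ot P)^\tp$ has a nonzero flat section on them.
\end{itemize}
\end{lem}
\begin{proof}
a) The direct images are torsion free, and their ranks are given by Theorem \ref{GV}, a) on $Y_y$.

b) For general $Q\in\hat B$, Theorems \ref{saito} and \ref{GV}, a) give
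$$0<h^i(\F\ot P\ot Q)=\chi(R^ig_*\cS(H\ot P)).$$
So the leaves have dimension $\ge i$. Their dimension is at most the codimension of $\hat B$, and we conclude by Theorem \ref{saito}.
\end{proof}

\begin{cor}\label{zero}
Let $N$ be an irreducible local system with finite monodromy on a subvariety $Y\subseteq A$. The following are equivalent:
\begin{itemize}
\item[i)] $\chi(N)=0$;
\item[ii)] for some $i>0$ the locus $V^i(\cS(N))$ has a component of codimension $i$;
\item[iii)] there is an abelian subvariety $R\ne0$ with $Y+R=Y$ such that the restriction of $N$ to a general coset of $R$ in $Y$ is unramified.
\end{itemize}
\end{cor}
\begin{proof}
Theorem \ref{GV}, b) gives i)$\Rightarrow$ii), and Lemma \ref{push}, b) gives ii)$\Rightarrow$iii). In case iii) the restriction of $N$ is a sum of torsion line bundles, so i) follows from Lemma \ref{push}, a).
\end{proof}

\begin{prop}\label{leaves}
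Let $S\to B$ be a morphism to an abelian variety, generically finite onto its image. Let $W$ and $H$ be variations on $S$, with $H$ irreducible and $0\ne H^\tp\ne H$. Assume that $\chi(W)>0$ and $\chi(W\ot H)=0$.

Then there is an abelian subvariety $R\subseteq B$ such that, on the leaves of $S\to B/R$, the variation $H$ is unitary and has no nonzero flat section.
\end{prop}
\begin{proof}
Let $R_0\subseteq B$ be maximal among the abelian subvarieties such that $H$ is trivial on the leaves of $S\to B/R_0$. Let $h\colon S\to S'$ be the Stein factorization of this map, so that $H=h^*H'$. For a general torsion point $P\in\hat B$ there is a variation $W'$ with
$$h_*\cS(W\ot P)=\cS(W'),\qquad h_*\cS(W\ot H\ot P)=\cS(W'\ot H'),$$
and the higher direct images vanish. Thus $\chi(W')>0$, and $\cS(W'\ot H')$ is a nonzero sheaf with $\chi=0$.

By Theorem \ref{GV}, b) and Lemma \ref{push}, b), there are $R\supsetneq R_0$ and a torsion line bundle $P'$ such that $(W'\ot P'\ot H')^\tp$ has a nonzero flat section on a leaf of $S'\to B/R$. Its contractions with local flat sections of $(W'\ot P')^*$ span a nonzero local system contained in $H'^\tp$. So $H$ is unitary on the leaves of $S\to B/R$. It is not trivial on them, by the choice of $R_0$, and therefore it has no nonzero flat section there.
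\end{proof}

\section{The theorem}

We prove the following more precise form of the result stated in the introduction.

\begin{thm}\label{main}
Let $X$ be a smooth variety of maximal Albanese dimension with $\chi(\omega_X)=1$ and $s:=q(X)-\dim X>0$.
\begin{itemize}
\item[a)] The Albanese image of $X$ is $\Theta\times K$, with $\Theta$ a product of $s$ theta divisors and $K$ an abelian variety.
\item[b)] Among the dominant rational maps from $X$ to varieties with $\chi=1$ through which the Albanese map factors, there is one, $\varphi\colon X\dashrightarrow X_0$, that factors through all the others. The variety $X_0$ is birational to a standard variety over $\Theta$.
\item[c)] If $K$ is zero or simple, then $\varphi$ is birational. If $K$ has two simple factors, then $\deg\varphi\le2$ and $X\to\Theta$ is birationally isotrivial.
\item[d)] Conversely, every standard variety over $\Theta$ has maximal Albanese dimension, $\chi=1$ and $q=\dim+s$. A generically finite cover of it has $\chi=1$ if and only if its general fiber over $\Theta$ has $\chi=1$.
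\end{itemize}
\end{thm}

The theta divisors will be split off one at a time, in Proposition \ref{split}. This requires a criterion for a family of divisors to be constant up to translation, which we establish first.

Consider a fibration $f\colon Z\to S$ of smooth varieties and a morphism $a\colon Z\to A$ with the following property:
\begin{itemize}
\item[$(*)$] $a$ maps the general fiber $D_y$ birationally onto an ample divisor in a translate of a fixed abelian subvariety $A_1\subseteq A$ of dimension $d+1\ge2$.
\end{itemize}
Fix a very general $\xi\in H^0(\Omega^1_A)$ and define variations on $S$ by
$$H^i:=R^if_*\C,\qquad H:=H^d/(\xi\wedge H^{d-1}).$$
By Theorem \ref{GV}, a) and d), the complex
\begin{equation}\label{cx}
0\to H^0\xrightarrow{\xi}H^1\xrightarrow{\xi}\cdots\xrightarrow{\xi}H^d\to H\to0
\end{equation}
is exact on the top pieces. So $H^\tp$ has rank $\chi(\omega_{D_y})$.

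The Gauss map of an ample divisor is dominant. Hence $\xi|_{D_y}$ vanishes at a point where $a|_{D_y}$ is an immersion. A $d$-form on $A$ whose restriction to $D_y$ is nonzero at that point defines a nonzero flat section $e$ of $H^\tp$.

Finally, $a(D_y)$ is not stable under an elliptic curve. By Lemma \ref{push}, b) and Hodge symmetry,
\begin{equation}\label{cod2}
H^0(\Omega^{d-1}_{D_y}\ot Q)=0\quad\text{for $Q\in\hat A$ outside a set of codimension $\ge2$.}
\end{equation}

\begin{lem}\label{curve}
Assume $(*)$, with $S=C$ a curve. Let $G\ne0$ be a unitary local system on $C$, let $\Phi\in H^0(\omega_C\ot\End G)$, and let $\alpha\colon f^*G\to\Omega^d_Z$ be a holomorphic map that induces an injection $G\to H^\tp$ and satisfies
$$\xi\wedge\alpha(u)=\alpha(\Phi u),\qquad\text{where }\ \alpha(dt\ot u):=dt\wedge\alpha(u).$$
Then the images in $A$ of the general fibers are translates of each other.
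\end{lem}
\begin{proof}
Shrink $C^\circ$ so that it has an \'etale coordinate $t$ and $f$ is smooth over it. Let $\mathcal P$ be the Poincar\'e bundle and let $\pi\colon f^{-1}(C^\circ)\times\hat A\to C^\circ\times\hat A$ be the projection. Consider the reflexive sheaves
$$\G_0:=\pi_*(\Omega^d_Z\ot\mathcal P),\qquad\mathcal U:=\pi_*(\omega_Z\ot\mathcal P).$$
By \eqref{cod2}, the map $dt\wedge$ is injective on $H^0(\Omega^d_Z|_{D_t}\ot Q)$ for $(t,Q)$ outside a set of codimension $2$. So it identifies $\G_0$ with a saturated subsheaf of $\mathcal U$.

Each $\zeta\in H^0(\Omega^1_A)$ gives a map $M_\zeta:=\zeta\wedge\colon\G_0\to\mathcal U$. Over an affine open set $O\subset\hat A$, the bundle $\mathcal P$ has a connection along $A$. Exterior differentiation then gives $\nabla_O\colon\G_0\to\mathcal U$, with $\nabla_O(hg)=(\partial_th)g+h\nabla_Og$. We have $\nabla_O-\nabla_{O'}=M_{\zeta_{OO'}}$, where the cocycle $(\zeta_{OO'})$ represents the component of $c_1(\mathcal P)$ in $H^1(\OO_{\hat A})\ot H^0(\Omega^1_A)$. This is a nondegenerate tensor.

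Let $\G_{m+1}$ be the sheaf of those $g\in\G_m$ for which $\nabla_Og$ and all the $M_\zeta g$ lie in $\G_m$. It is the common kernel of some linear maps $\G_m\to\mathcal U/\G_m$, so by induction it is saturated. Hence the $\G_m$ stabilize to a subsheaf $\G$, which is preserved by the $M_\zeta$ and the $\nabla_O$.
\smallskip

{\em Step 1: $\G\ne0$.}
Let $r$ be the rank of $G$. Let $Z'$ be a smooth model of the main component of the $r$-th fiber power of $Z$ over $C$, with projections $p_i$. We pull back $\hat A\times\Pic^0(C)$ to $Z'$ by means of $\sum a\circ p_i$ and of the map to $C$.

Restricting $p_1^*\alpha\wedge\dots\wedge p_r^*\alpha$ to $\det G\subset G^{\ot r}$, we get a section of $\Omega^{rd}_{Z'}\ot\det G^*$ that is killed by
$$\xi':=\sum p_i^*\xi-\tr\Phi.$$
It is not in the image of $\xi'\wedge$, since its restriction to $D_t^r$ has nonzero class in $(H^\tp)^{\ot r}$. Let $T\subseteq\hat A\times\Pic^0(C)$ be the Zariski closure of $\exp(\C\bar\xi')$. As $\xi$ is very general, $T$ maps onto $\hat A$.

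Let $P=(Q,L)$ be a general point of $\det G^*+T$. By Theorem \ref{GV}, d) and semicontinuity, there is a nonzero $\varpi\in H^0(\Omega^{rd}_{Z'}\ot P)$. The dimension of this space is locally constant along $\det G^*+T$ near $P$. So, again by Theorem \ref{GV}, d), for every $\zeta\in H^0(\Omega^1_A)$ there is $\lambda\in H^0(\omega_C)$ with
\begin{equation}\label{kill}
\Big(\sum p_i^*\zeta-\lambda\Big)\wedge\varpi=0.
\end{equation}

By \eqref{cod2}, the form $\varpi$ is determined by its restrictions to the fibers. It is closed for the unitary connection. So over a disc in $C^\circ$ it gives a nonzero flat section of $(R^df_*Q)^{\ot r}$, which lies in $f_*(\omega_{Z/C}\ot Q)^{\ot r}$. Contracting with flat sections in all factors but the $i$-th, we get flat subbundles $G_i\subseteq f_*(\omega_{Z/C}\ot Q)$ with $\varpi\in G_1\ot\dots\ot G_r$.

The Kodaira--Spencer class kills $G_i$, so the sections of $G_i$ lift, uniquely, to holomorphic $d$-forms with values in $Q$. In other words $G_i\subseteq\G_0|_Q$, and $G_i$ is preserved by the unitary connection. Now \eqref{kill} reads
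$$\sum_iM_\zeta^{(i)}\varpi=(\lambda/dt)\,\varpi,$$
where $M_\zeta^{(i)}$ acts on the $i$-th factor. Reducing the first factor modulo $G_1$, we find $M_\zeta G_1\subseteq G_1$. The connection $\nabla_O|_Q$ differs from the unitary one by some $M_\zeta$, so it preserves $G_1$ too. Since $Q$ is general, the formation of the $\G_m$ commutes with restriction to $Q$ at a general point of $C$. Therefore $G_1\subseteq\G|_Q$, and $\G\neq0$.
\smallskip

{\em Step 2: a common eigenvector.}
Let $M$ and $M'$ belong to the unital algebra generated by the $M_\zeta$ acting on $\G$. The function $c(\zeta):=\tr(M'[M_\zeta,M])$ is regular on $C^\circ\times\hat A$, so it depends only on $t$. The operator $[\nabla_O,M]$ is linear, and
$$\tr(M'[\nabla_O,M])-\tr(M'[\nabla_{O'},M])=c(\zeta_{OO'}).$$
So for each $t$ the cocycle $c(\zeta_{OO'})$ is a coboundary, and nondegeneracy gives $c=0$.

Fix a general point $(t,Q)$. On the fiber of $\G$ at this point, the trace vanishes on the ideal generated by the commutators of the $M_\zeta$. This ideal is therefore nilpotent, and the $M_\zeta$ have a common eigenvector. Thus there are a nonzero $g\in H^0(\Omega^d_Z|_{D_t}\ot Q)$ and a vector $v\in\operatorname{Lie}A$ with
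$$(\zeta-\zeta(v)\,dt)\wedge g=0\qquad\text{for all }\zeta.$$
At a general point of $D_t$, the kernel of the $d$-form $g$ is spanned by a vector $w$ with $dt(w)=1$, and the equation says that $da(w)=v$. So the first order deformation of $a(D_t)$ is a translation. As this holds for general $t$, the image of $C$ in the Hilbert scheme of $A$ is tangent to the orbits of $A$, and so it lies in one orbit.
\end{proof}

\begin{prop}\label{rigid}
Assume $(*)$ and write
$$H=U\oplus H_1\oplus\dots\oplus H_l\oplus H',$$
where $U^\tp=U$, $H'^\tp=0$, and the $H_j$ are irreducible with $0\ne H_j^\tp\ne H_j$. Assume that for each $j$ there is a morphism $g_j$ from $S$ onto a variety, on whose leaves $H_j$ is unitary and has no nonzero flat section.

Then the images in $A$ of the general fibers are translates of each other.
\end{prop}
\begin{proof}
We construct data as in Lemma \ref{curve} from the derivatives of $e$, which is a section of $U$. Identify $H$ with a complement of $\xi\wedge H^{d-1}$ in $H^d$.

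Let $\mathcal E$ be the bundle on $S^\circ$ whose fiber at $y$ is the $d$-th de Rham cohomology of $D_y$ for the differential $\mathrm d+\xi\wedge$. Let $\nabla^\xi$ be its Gauss--Manin connection, which is flat. If $\mathcal A^\bullet$ denotes the smooth forms on $D_y$, the maps
$$(\mathcal A^\bullet,\mathrm d+\xi)\leftarrow(\ker\partial,\bar\partial+\xi)\to(H^\bullet_\partial,\xi)$$
are quasi-isomorphisms. Indeed, by the $\partial\bar\partial$-lemma this holds on the graded pieces of the Hodge filtration. Hence $H^\tp$ is in a natural way a subbundle of $\mathcal E$.

Choose a generically finite cover $S_1\to S$, with $S_1$ smooth and $S_1\setminus S_1^\circ$ a normal crossing divisor with unipotent local monodromies. Let $f\colon Z_1\to S_1$ be a smooth model of the induced family. Then $U$ extends to a unitary local system on $S_1$. By the decomposition theorem and the projection formula, the inclusion $U\subset H^d$ comes from a class in $H^d(Z_1,f^*U^*)$. Its $(d,0)$-part is a closed holomorphic form $\alpha\colon f^*U\to\Omega^d_{Z_1}$ inducing the same inclusion.

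Contract the closed form $\xi\wedge\alpha$ with lifts of tangent vectors of $S_1^\circ$. This gives a closed holomorphic $1$-form with values in $\operatorname{Hom}(U,(H^d)^\tp)$. We write it as
$$\Phi+\beta_1+\dots+\beta_l+\beta',$$
according to the summands $U$, $H_j$ and $\xi\wedge H^{d-1}$. By Fubini's theorem it is $L^2$ for the Hodge norm, and so is its restriction to any smooth subvariety meeting $S_1^\circ$. In particular $\Phi$ is holomorphic on $S_1$. Let $\nabla'$ be the sum of the unitary connection of $U$ and $\Phi$. For a holomorphic section $u$ of $U$ on $S_1^\circ$ we have
\begin{equation}\label{GM}
\nabla^\xi u=\nabla'u+\sum_j\beta_ju.
\end{equation}

{\em Step 1: $\beta_j$ vanishes on the leaves of $g_j$.}
Let $\Sigma^\circ\subset S_1^\circ$ be a leaf. Its closure $\Sigma$ is smooth, $H_j$ extends to a unitary local system on $\Sigma$, and $\beta_j|_\Sigma$ is holomorphic. So it suffices to show that the class of $\beta_j$ on $\Sigma^\circ$ is zero.

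The nearby leaves sweep out an open set diffeomorphic to $\Sigma^\circ\times\Delta$, with $\Delta$ a ball. On this set $H_j$ is semisimple, so there is a smallest local subsystem $N\subseteq H_j$ with $[\beta_j]\in H^1(U^*\ot N)$. Each of these leaves is a deformation retract of the open set, and on it $H_j^\tp$ is a local subsystem in which $\beta_j$ takes its values. Hence $N\subseteq H_j^\tp$ on the whole open set. If $N$ were nonzero, analytic continuation on $S^\circ$ and the irreducibility of $H_j$ would give $H_j^\tp=H_j$. So $N=0$.
\smallskip

{\em Step 2: all the $\nabla^\xi$-derivatives of $e$ lie in $U\ot\OO$.}
Assume this for the derivatives of order $\le m$. By \eqref{GM} those of order $m+1$ lie in $H^\tp$, and the $H_j$-component of $\nabla^\xi_{v_0}\cdots\nabla^\xi_{v_m}e$ is
$$\psi(v_0,\dots,v_m)=\beta_j(v_0)\,\nabla'_{v_1}\cdots\nabla'_{v_m}e.$$
Since $\nabla^\xi$ is flat and derivatives of lower order have no $H_j$-component, $\psi$ is a symmetric tensor. By Step 1 it vanishes when $v_0$, and hence when any $v_i$, is tangent to the leaves. So a tangent vector $v$ at the point $g_j(\Sigma)$ determines a section $\psi(v,\dots,v)$ of $H_j^\tp$ on $\Sigma^\circ$.

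Extend $v$ to a local vector field. Near any point of $\Sigma$, including the boundary points, it lifts to a holomorphic vector field $\tilde v$ on $S_1$, and $(\nabla'_{\tilde v})^me$ is holomorphic there. Moreover $\beta_j(\tilde v)$ is flat along $\Sigma^\circ$, because $\beta_j$ is closed and vanishes on the leaves. Thus $\psi(v,\dots,v)$ extends to a holomorphic section of a unitary local system on the compact manifold $\Sigma$, and so it is flat.

But $\psi$ is already defined on $S^\circ$, where $H_j$ has no nonzero flat section on the leaves. So $\psi(v,\dots,v)=0$ for all $v$, and $\psi=0$.
\smallskip

{\em Step 3.}
The $\nabla'$-derivatives of $e$ generate a coherent subsheaf $G\ne0$ of $U\ot\OO_{S_1}$. It is preserved by $\nabla'$, so it is a subbundle with a holomorphic connection. By Step 2 it is killed by all the $\beta_j$.

Restrict the family to a general complete intersection curve $C\subseteq S_1$. There $G$ is a subbundle of degree $0$ of a unitary flat bundle. So it is flat, and hence also preserved by $\Phi$. For $u\in G$ we have
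$$\xi\wedge\alpha(u)-\alpha(\Phi u)=\beta'u=\xi\wedge\alpha'(u),$$
where $\alpha'(u)\in\omega_C\ot(H^{d-1})^\tp$ is obtained from $\beta'u$ by a splitting of $H^{d-1}\to\xi\wedge H^{d-1}$. Viewed as a $d$-form on the total space, $\alpha'(u)$ is $L^2$, so it extends holomorphically over the singular fibers. It restricts to zero on the smooth fibers, and $\alpha'(\Phi u)=0$. Therefore Lemma \ref{curve} applies to $G$, $\Phi$ and $\alpha-\alpha'$. Two general points of $S_1$ lie on such a curve $C$, and the result follows.
\end{proof}

\begin{prop}\label{split}
Let $Y\subseteq A$ be a subvariety of codimension $s$ such that $\Alb(Y)\to A$ is an isomorphism. Let $V$ be an irreducible local system with finite monodromy on $Y$ such that $\chi(V)=1$. Then
$$A=A_1\times\dots\times A_s\times K,\quad Y=\Theta_1\times\dots\times\Theta_s\times K,\quad V=\eta\boxtimes V_0,$$
where $\Theta_i\subset A_i$ is a theta divisor, $\eta$ is a torsion line bundle on $\prod A_i$, and $V_0$ is a local system on an open subset of $K$ with $\chi(V_0)=1$.
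\end{prop}
\begin{proof}
We use induction on $\dim A$, and we may assume $Y\ne A$. Let $K$ be the connected stabilizer of $Y$ and set $\F=\cS(V)$. By Corollary \ref{zero}, Theorem \ref{GV}, c) applies to $\F$.

Push a general torsion twist of $\F$ forward to $A/K$. By Lemma \ref{push}, a), we get a sheaf with $\chi=1$ on $Y/K$, and no higher direct images. Since $Y/K$ is not a translate of an abelian subvariety, the locus $V^1$ of this sheaf is not empty. Hence some component $P+\hat B$ of $V^1(\F)$, with $P$ torsion, maps onto $\hat K$.

The kernel $A_1$ of $A\to B$ then meets $K$ in a finite set. Write $\dim A_1=d+1$, so that $d\geq 1$ and $P+\hat B\subseteq V^d(\F)$. By Lemma \ref{push}, b), the leaves of $Y\to B$ have dimension $\ge d$. No nonzero abelian subvariety of $A_1$ stabilizes $Y$, so their closures are ample divisors in cosets of $A_1$. A smooth model $f\colon Z\to S$ of the Stein factorization of $Y\to B$ therefore satisfies $(*)$. By Lemma \ref{push}, b) and Theorem \ref{saito}, the local system $V\ot P$ is trivial on the leaves, and
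$$V\ot P=f^*W\qquad\text{with }\chi(W)>0.$$

Theorem \ref{saito}, the hard Lefschetz theorem and \eqref{cx} give
$$1=\chi(V)=\sum_i(-1)^i\chi(W\ot H^{d-i})=\chi(W\ot H).$$
The section $e$ spans a trivial summand of $H$. Hence $\chi(W)=1$, and $\chi(W\ot H_j)=0$ for the summands $H_j$ of Proposition \ref{rigid}. By Propositions \ref{leaves} and \ref{rigid}, the images of the general fibers are translates of a fixed ample divisor $D\subset A_1$.

Let $\Gamma$ be the finite stabilizer of $D$. The translations define a morphism $S\to A/\Gamma$, and the family becomes birationally trivial on the induced \'etale $\Gamma$-cover of $S$. So $H$ is a sum of torsion line bundles on $S$, and $1=\chi(W\ot H)=\chi(\omega_{D_y})$. The group $\Gamma$ acts freely on an equivariant desingularization of $D$, so it is trivial. Hence $Y$ is birational to $D\times S$. Passing to Albanese varieties we get
$$A=A_1\times\Alb(S),\qquad A_1=\Alb(D),\qquad Y=D\times Y',$$
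with $Y'$ birational to $S$, and $V=P^{-1}\ot(\C\boxtimes W)$.

If $B\ne0$, we conclude by applying the inductive hypothesis to $(D,\C)$ and to $(Y',W)$. If $B=0$, then $Y=D$ and $K=0$, so any component of $V^1(\F)$ could have been chosen above. We may thus assume that $V^1(\F)$ is finite, that is, that $V^1(\omega_Z)$ is finite. A variety of maximal Albanese dimension with $\chi=1$, $q>\dim$ and finite $V^1$ is birational to a theta divisor (\cite[Thm. 5.1]{Pa}, \cite[Thm. 2.1]{JLT}). So $Y$ is a theta divisor in $A$.
\end{proof}

It remains to pass from the Albanese image to $X$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y\subset A=\Alb(X)$ be the Albanese image; note that $\Alb(Y)=A$. Let $\Lambda$ be a general fiber of $X\to Y$ and let $\Gamma$ be the monodromy group. The permutation representation $\C[\Lambda]$ has $\chi(\C[\Lambda])=\chi(\omega_X)=1$. So it has one irreducible constituent $V$ with $\chi(V)=1$, of multiplicity one, and all the others have $\chi=0$. Proposition \ref{split} gives a), together with $V=\eta\boxtimes V_0$.

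The representation $\C[\Lambda]$ is self-dual, and condition iii) of Corollary \ref{zero} is invariant under duality. Hence $V$ is self-dual, and $\eta^2$ is trivial.
\smallskip

{\em Proof of} b). For $x\in\Lambda$ let $v_x\in V$ be the orthogonal projection of $x$. The set $\Lambda_0=\{v_x\}$ is a quotient $\Gamma$-set of $\Lambda$, so it defines a factorization $X\dashrightarrow X_0\to Y$. Since $\Lambda_0$ spans $V$, the representation $V$ occurs in $\C[\Lambda_0]$, and $\chi(\omega_{X_0})=1$. If a quotient $\Lambda'$ of $\Lambda$ defines a variety with $\chi=1$, then $V\subseteq\C[\Lambda']$, so $v_x$ depends only on the image of $x$ in $\Lambda'$. This is the minimality of $X_0$. Clearly $q(X_0)=q(X)$.

The monodromy in the direction of $\Theta$ acts on $V$ by $\pm1$, through $\eta$. The monodromy in the direction of $K$ is transitive on $\Lambda_0$. Otherwise it would have two orbits, permuted through $\eta$, and the nontrivial bundle $\eta\in\hat A$ would become trivial on $X$.

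So $\Lambda_0$ defines a connected cover $F_0\to K$. If $\eta$ is trivial, then $X_0$ is birational to $F_0\times\Theta$, which is of type (I). Otherwise $X_0$ is birational to $F_0*\Theta$, for the involution $\iota$ of $F_0$ over $K$ given by $v\mapsto-v$. We take $F_0$ smooth and $\iota$ biregular. Then
$$\chi(\omega_{F_0})=1,\qquad q(F_0/\iota)=\dim K.$$
If $q(F_0)=\dim K$, we are in case (II).

Assume that $s':=q(F_0)-\dim K>0$, and apply the first paragraph of the proof to $F_0$. Its Albanese image is
$$Y'=\Theta'\times K'\subset A'=A'_1\times\dots\times A'_{s'}\times K',$$
and its distinguished local system is $V'=\eta'\boxtimes V_1$. The involution $\iota$ acts on $A'$ and preserves $Y'$ and $V'$. The branch divisor of $V'$ is $\Theta'\times\Delta$, where $\Delta\subset K'$ has finite stabilizer by Corollary \ref{zero}. Therefore the $K'$-component of $\iota(x,k)$ does not depend on $x\in\Theta'$, and $\iota$ acts separately on $\prod A'_i$ and on $K'$. It permutes the factors $A'_i$, since these correspond to the components of $V^1(\omega_{\Theta'})$. For each orbit $O$ of factors, let $\Theta_O\subset A_O$ be the corresponding partial product.

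Let $E'\subset A'$ be the antiinvariant abelian subvariety. It is the connected kernel of $A'\to K$, so it has dimension $s'$ and $Y'+E'=A'$. Hence the antiinvariant part $E_O$ of $A_O$ has dimension $\ge|O|$. Summing over the orbits, we see that $\dim E_O=|O|$ and $E'=\prod E_O$.

The involution $\iota$ has a fixed point on $F_0$, because $\chi(\omega_{F_0})$ is odd. So it acts trivially on $A'/E'$, and $X\to K$ lifts to $A'/E'$. As $K$ is a direct factor of $\Alb(X)$, we get
$$K=A'/E'=\prod_O(A_O/E_O)\times K'.$$

We claim that each map $h_O\colon\Theta_O\to A_O/E_O$ has degree $2$, with covering involution $\iota$. If $|O|=1$, the symmetric idempotent of the elliptic curve $E_O$ is $(1-\iota)/2$. So its exponent $\Theta_O\cdot E_O$ divides $2$ (cf. \cite[\S12.1]{BL}), and it is not $1$ since $\iota$ acts nontrivially on $\Theta_O$. If $|O|=2$, the two factors have dimension $\dim E_O=2$. So $\Theta_O=C\times C$ with $C$ of genus $2$, $\iota$ exchanges the factors, and $h_O$ is the sum map.

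Let $h\colon Y'\to K$ be the projection, of degree $2^k$, where $k$ is the number of orbits. Then $V_0$ is a constituent of $h_*V'$, since $\chi(h_*V')=1$. The restriction of $\eta'$ to $\Theta_O$ is $\iota$-invariant, so its direct image by $h_O$ is a sum of two local systems of rank $1$. Hence $V_0=\epsilon\boxtimes V_1$ with $\epsilon$ of rank $1$, and $\epsilon^2$ is trivial because $V_0$ is self-dual.

It follows that $\Lambda_0=\Lambda_1\cup-\Lambda_1$, where $\Lambda_1$ is an orbit of the monodromy in the direction of $K'$. This monodromy acts trivially on the fiber of $h$, which is a quotient of $\Lambda_0$ with $2^k$ elements. So $k=1$ and $\Lambda_0=\{\pm1\}\times\Lambda_1$. This means that $F_0$ is birational to $\Theta_O\times F$, where $F\to K'$ is the cover defined by $\Lambda_1$, and that $\iota$ acts on the first factor only. We have $\chi(\omega_F)=1$ and $q(F)=\dim K'$, so we are in case (III) or (IV).
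\smallskip

{\em Proof of} c). For an abelian subvariety $R\subseteq K$, let $N_R\subseteq\Gamma$ be the normal subgroup generated by the local monodromies around the prime divisors of $Y$ that are not stable under $R$. Among the branch divisors, these are exactly the ones met by a general coset of $R$. So Corollary \ref{zero} gives
\begin{equation}\label{perp}
V^\perp=\sum_{R\text{ simple}}\C[\Lambda]^{N_R}.
\end{equation}
If $K=0$, then $\C[\Lambda]=V$ and $\Lambda$ is a point. Suppose that $V^\perp=\C[\Lambda]^{N_R}$ for a single $R$, as happens when $K$ is simple. Then $v_x$ is the difference between $x$ and the barycenter of $N_Rx$. It is nonzero and its only positive coordinate is at $x$. So $\varphi$ is birational, and $X\to\Theta$ is birationally isotrivial by b).

Now let $K$ have two simple factors, so that any two distinct simple subvarieties generate $K$. For an orbit $\Lambda'$ of $N_K$ and a simple $R$, put $\Lambda_R=\Lambda'/N_R$. The local monodromies around the divisors with connected stabilizer $R$ generate a group that is transitive on $\Lambda_R$ and acts trivially on $\Lambda_{R'}$ for $R'\ne R$. By the previous case, we may assume that two of these sets, $\Lambda_R$ and $\Lambda_{R'}$, have more than one element. Then $\Lambda'\to\Lambda_R\times\Lambda_{R'}$ is onto.

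Consider the products of a function with sum zero on $\Lambda_R$ and a function with sum zero on $\Lambda_{R'}$. As $\Lambda'$ varies, they span a nonzero $\Gamma$-submodule of $\C[\Lambda]$ which has no $N_{R''}$-invariants for any simple $R''$. By \eqref{perp} this submodule is $V$. In particular the pair $\{R,R'\}$ is determined by the branch divisor of $V$, so all the other $\Lambda_{R''}$ are points. Now \eqref{perp} gives $\Lambda'=\Lambda_R\times\Lambda_{R'}$.

For $x=(x_1,x_2)$ we thus have $v_x=(x_1-b_1)\ot(x_2-b_2)$, where the $b_i$ are the barycenters. So $v_x=v_y$ with $x\neq y$ is possible only if both factors have two elements and $y$ is opposite to $x$. Hence $\deg\varphi\le2$.

Finally, the local monodromy around a divisor that dominates $\Theta$ acts on at most one of the two factors. So it is trivial as soon as it is trivial on $V=\eta\boxtimes V_0$. The general fibers of $X\to\Theta$ are therefore covers of $K$ branched only along the branch divisor of $V_0$. Such covers have no moduli.
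\smallskip

{\em Proof of} d). The action of $\Z_2$ on $M\times\tilde\Theta$ is free, so $M*\Theta$ has the same $\chi$ as $M$, and $q(M*\Theta)=q(M/\Z_2)+q(\Theta)$. This gives the invariants of a standard variety $X_0$. It also shows that $X_0$ is generically finite over some $\Theta\times K$, and that its general fiber over $\Theta$ has $\chi=1$.

The permutation representation of a cover of $X_0$ is the sum of that of $X_0$ and of a local system $N$ on $\Theta\times K$. We have to show that $\chi(N)=0$ if and only if $\chi(N|_{\{x\}\times K})=0$ for general $x$. The ``if'' part is Lemma \ref{push}, a). For the converse, each constituent of $N$ satisfies condition iii) of Corollary \ref{zero} with $R\subseteq K$, and this condition passes to $\{x\}\times K$.
\end{proof}

\section{Examples}\label{Sex}

The first example shows that all four types occur. The other two, modeled on the threefolds of \cite{EL}, show that the assumptions on $K$ in Theorem \ref{main}, c) cannot be weakened.

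\begin{ex}
Let $F$ be the double cover of a principally polarized abelian variety of dimension $\ge2$, branched along a smooth member of twice the polarization. Then $\chi(\omega_F)=1$ and $q(F)=\dim F$. Together with its covering involution, $F$ gives varieties of types (I) and (II). For type (III), take as $\Theta_0$ the theta divisor of the Jacobian of a bielliptic curve of any genus $\ge2$. Type (IV) exists for every curve $C$ of genus $2$.

Take $F$ to be a point in the last two cases. Then in all four cases the variety is a double cover of its Albanese image, which has $\chi=0$. So it coincides with its own $X_0$.
\end{ex}

\begin{ex}\label{ex2}
Let $C_i\to E_i$, for $i=1,2$, be double covers of elliptic curves by curves of genus $2$. Let $Z_0$ be a smooth variety of maximal Albanese dimension with $\chi(\omega_{Z_0})=1$, and let $Z\to Z_0$ be a double cover branched along a smooth ample divisor. Let $X$ be a desingularization of the diagonal quotient $(C_1\times C_2\times Z)/\Z_2$.

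The invariant and antiinvariant parts of $\chi(\omega_{C_i})$ are $0$ and $1$. Counting invariant forms, we get
$$\chi(\omega_X)=\chi(\omega_{Z_0})=1,\qquad q(X)=q(Z_0)+2,\qquad p_g(X)=2p_g(Z).$$
Take as $Z_0$ a product $\Theta$ of smooth theta divisors. Then $K=E_1\times E_2$, we have $X_0=(C_1\times C_2)/\Z_2\times\Theta$, and $\deg\varphi=2$. As the branch divisor grows, $p_g(X)$ becomes arbitrarily large, while $X_0$ does not change.
\end{ex}

\begin{ex}
In Example \ref{ex2}, take $Z_0=C_3*C$, where $C_3\to E_3$ is a third bielliptic curve of genus $2$ and $C$ has genus $2$. Then $X$ is a fourfold with $\chi(\omega_X)=1$ and $q(X)=5$, with $\Theta=C$ and $K=E_1\times E_2\times E_3$.

The fiber of $X$ over a general $t\in C$ is birational to $(C_1\times C_2\times Z_t)/\Z_2$. Its Albanese image is $E_1\times E_2\times C_3$, and the branch locus of its Albanese map determines the branch points of $Z_t\to C_3$ up to the finite group $\operatorname{Aut}(C_3)$. These points move with $t$, because the branch curve of $Z\to Z_0$ is smooth and ample. So $X\to C$ is not birationally isotrivial.
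\end{ex}

\begin{thebibliography}{JKLM}

\bibitem[BPS]{BPS} M. \'A. Barja, R. Pardini, L. Stoppino, {\em The eventual paracanonical map of a variety of maximal Albanese dimension}, Algebr. Geom. 6 (2019).

\bibitem[Be]{Be} A. Beauville, {\em L'in\'egalit\'e $p_g\ge2q-4$ pour les surfaces de type g\'en\'eral}, appendix to a paper of O. Debarre, Bull. Soc. Math. France 110 (1982).

\bibitem[BL]{BL} C. Birkenhake, H. Lange, {\em Complex abelian varieties}, second edition, Springer, 2004.

\bibitem[CJ]{CJ} J. A. Chen, Z. Jiang, {\em Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. 736 (2018).

\bibitem[CJT]{CJT} J. A. Chen, Z. Jiang, Z. Tian, {\em Irregular varieties with geometric genus one, theta divisors, and fake tori}, arXiv:1604.07503.

\bibitem[De]{De} P. Deligne, {\em Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.

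\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, {\em Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, {\em Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991), 87--103.

\bibitem[HP]{HP} C. D. Hacon, R. Pardini, {\em Birational characterization of products of curves of genus 2}, Math. Res. Lett. 12 (2005); arXiv:math/0402296.

\bibitem[JKLM]{JKLM} A. Javanpeykar, T. Kr\"amer, C. Lehn, M. Maculan, {\em The monodromy of families of subvarieties on abelian varieties}, arXiv:2210.05166.

\bibitem[Ji]{Ji} Z. Jiang, {\em Some results on the eventual paracanonical maps}, arXiv:1611.07141.

\bibitem[JLT]{JLT} Z. Jiang, M. Lahoz, S. Tirabassi, {\em Characterization of products of theta divisors}, Compos. Math. 150 (2014); arXiv:1303.6554.

\bibitem[Pa]{Pa} G. Pareschi, {\em Basic results on irregular varieties via Fourier--Mukai methods}, in: Current developments in algebraic geometry, MSRI Publ. 59.

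\bibitem[PPS]{PPS} G. Pareschi, M. Popa, C. Schnell, {\em Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. 21 (2017).

\bibitem[PS]{PS} M. Popa, C. Schnell, {\em Generic vanishing theory via mixed Hodge modules}, Forum Math. Sigma 1 (2013).

\bibitem[Sa]{Sa} M. Saito, {\em On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2 (1991), 509--517.

\bibitem[Sch]{Sch} C. Schnell, {\em Torsion points on cohomology support loci: from $\mathcal D$-modules to Simpson's theorem}, in: Recent advances in algebraic geometry, LMS Lecture Note Ser. 417, 2015.

\end{thebibliography}

\end{document}
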